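\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Transplantation without Global Symmetry:\\ Drums and Manifolds that Sound Almost the Same}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every compact connected manifold of dimension $n\ge2$ carries a continuum of pairwise non-isometric smooth metrics whose eigenvalues agree one by one to almost exponential accuracy. The $k$-th eigenvalues differ by at most $\varepsilon e^{-\omega(k^{1/n})}$ for all $k$, where $\varepsilon>0$ is arbitrary and $\omega$ is any weight with $\int^\infty\omega(\tau)\tau^{-2}d\tau<\infty$. The metrics come from any given one by a uniformly small change inside a small ball. The condition on $\omega$ is sharp. If the integral diverges, agreement at this rate forces closed manifolds to be exactly isospectral, provided that $n$ is odd or that their heat invariants coincide. The construction rests on an approximate transplantation of eigenfunctions which needs no global symmetry. It also applies to inhomogeneous planar drums and to convex surfaces. We do not obtain exact isospectrality.
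\end{abstract}

\section{Introduction}\label{sec:intro}

Kac's problem \cite{Kac} asks how much of a shape is recorded in the spectrum of its Laplacian. The known negative answers come from symmetry. Sunada \cite{Sunada} obtained isospectral manifolds as quotients of a common cover, and Gordon, Webb and Wolpert \cite{GWW} carried this over to planar domains. Buser and B\'erard explained such examples by transplanting eigenfunctions \cite{Buser,Berard}. Band, Parzanchevski and Ben-Shach \cite{BPB} extended the method to quotients by arbitrary representations, and Gordon and Schueth \cite{Gordon,Schueth} developed another method based on torus actions. In all of these the whole manifold has to be built around a group. This leaves a basic question unanswered: on an arbitrary manifold, how close can the entire spectra of two different smooth metrics be?

We show that the $k$-th eigenvalues can agree, for all $k$ at once, to within
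\[
\varepsilon\exp\left(-\frac{k^{1/n}}{\log^{\beta}(k+2)}\right)
\]
for any $\beta>1$. This happens on every compact manifold of dimension $n\geq2$, and $C^0$-near every metric. For $\beta=1$, on closed manifolds of odd dimension, the same estimate already forces the two spectra to be equal.

Section \ref{sec:prelim} fixes the terminology and describes the closest earlier work. The idea is explained on an example in section \ref{sec:basic}, and the theorems are stated in section \ref{sec:results}. Section \ref{sec:rigorous} constructs the transplantation, and section \ref{sec:application} proves the theorems. Section \ref{sec:gallery} treats drums and convex surfaces. The facts we need on Denjoy--Carleman classes are collected in the appendix.

\section{Spectra and weights}\label{sec:prelim}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$. If $M$ has a boundary, we fix the Dirichlet or the Neumann condition. The eigenvalues of the nonnegative Laplacian are written $\lambda_0(g)\le\lambda_1(g)\le\dots$, with multiplicity. By Weyl's law, $\lambda_k(g)$ lies between two positive multiples of $k^{2/n}$ for $k\ge1$. By the min-max principle, for $\kappa\geq1$,
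\begin{equation}\label{eq:minmax}
\kappa^{-1}g\le g'\le\kappa g\quad\Longrightarrow\quad
\kappa^{-n-1}\lambda_k(g)\le\lambda_k(g')\le\kappa^{n+1}\lambda_k(g).
\end{equation}
The \emph{heat invariants} are the coefficients in the expansion of $\sum_ke^{-s\lambda_k}$ as $s\downarrow0$. They are integrals of local invariants of the metric. For closed $M$ only the powers $s^{i-n/2}$, $i=0,1,\dots$, occur \cite{Gilkey}.

\begin{defn}
A \emph{weight} is a function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(\tau)/\sqrt\tau$ is nondecreasing and $\omega(\tau)/\tau$ is nonincreasing. We put $\omega(0)=0$. A weight is \emph{convergent} if $\int_1^\infty\omega(\tau)\tau^{-2}d\tau<\infty$, and \emph{divergent} otherwise. Two $n$-dimensional manifolds are \emph{$\omega$-isospectral} if
\[
\lambda_k(g)-\lambda_k(g')=O\big(e^{-\omega(k^{1/n})}\big).
\]
\end{defn}

The weights $\tau^\alpha$ with $\frac12\le\alpha<1$ are convergent. For $\beta>0$, the weight $\tau/\log^\beta(\tau+e^{2\beta})$ is convergent exactly when $\beta>1$.

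In several settings, spectra that nearly agree must be equal. For standard Laplacians on compact connected quantum graphs it suffices that $\sqrt{\lambda_k}-\sqrt{\lambda_k'}\to0$, as shown by Kurasov and Suhr \cite{KS}; see also \cite{Rueck}. Kelmer \cite{Kelmer} proved a rigidity theorem of a similar kind for hyperbolic manifolds. Aldana and Perez \cite{AP} used heat invariants to show that the spectra of two closed manifolds of odd dimension cannot differ in just one eigenvalue. Theorem \ref{thm:sharp} starts from the same parity observation.

In the other direction, any finite part of the spectrum can be prescribed when $n\ge3$ \cite{CdV87}, but with no control of the rest. The Penrose--Lifshits mushrooms are pairs of planar domains with the same wave invariants and different spectra \cite{FK}. Equality of wave invariants is a much weaker condition than $\omega$-isospectrality.

The work closest to ours concerns the operator $-h^2\partial_x^2+V$ on the line. Colin de Verdi\`ere \cite{CdV11} reflected a bump in a potential well and found that the eigenvalues below a fixed energy change by $O(h^\infty)$. Guillemin and Hezari \cite{GH} proved that they do change, and asked for a Riemannian counterpart at the level of wave traces; see also \cite{West}. We take the idea of reflecting a bump from these papers. We take from the mushrooms the idea of dividing the waves into two classes and reflecting only one class.

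\section{A basic example}\label{sec:basic}

Suppose that $M$ contains a neck $J\times S^{n-1}$ with a rotationally symmetric metric $dr^2+f(r)^2g_S$, where $g_S$ is the metric of the unit sphere. Put $F=f^2$ and $dx=f^{1-n}dr$. The metric and its Laplacian become
\begin{equation}\label{eq:metric}
F(x)^{n-1}dx^2+F(x)g_S,\qquad \Delta=-F^{1-n}\partial_x^2+F^{-1}\Delta_S.
\end{equation}
Let $\varphi$ be an eigenfunction on $M$ with eigenvalue $\lambda=h^{-2}$. Expand it on the neck in an orthonormal basis of spherical harmonics. The coefficient $u(x)$ of a harmonic with eigenvalue $\mu$, which we call a \emph{mode} of $\varphi$, satisfies
\begin{equation}\label{eq:mode}
h^2u''+qu=0,\qquad q=F^{n-2}\left(F-\mu/\lambda\right).
\end{equation}

Start with a cylinder $F=1$ and raise a symmetric plateau $F=1+\alpha$ in its middle. On the plateau add a small odd bump $b(x)$. We compare this metric with the one that has the bump $-b(x)=b(-x)$. The two necks are mirror images. The rest of $M$ is not reflected, so in general the two manifolds are not isometric.

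Fix a threshold $\theta$ between $1$ and $1+\alpha$. A mode with $\mu/\lambda>\theta$ decays exponentially along the cylinder on both sides of the plateau. Its middle part can therefore be cut out, reflected and put back at almost no cost.

A mode with $\mu/\lambda\le\theta$ oscillates rapidly on the plateau and crosses the bump almost without reflection. The transmission coefficient of a bump is the same from both sides. Such a mode therefore leaves either bump with almost the same Cauchy data, and it needs no change away from the bump.

Every mode is of one of these two kinds, with uniform margins. We thus get a transplantation which is the identity outside the neck and which is exact up to a very small error.

\section{The main theorems}\label{sec:results}

\begin{thm}\label{thm:main}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$, and let $U$ be a nonempty open subset. Let $\omega$ be a convergent weight and let $\varepsilon>0$. There are smooth, pairwise non-isometric metrics $g^s$, $s\in[-1,1]^{\mathbb N}$, with the following properties.
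\begin{enumerate}
\item They equal $g$ outside $U$, and $(1+\varepsilon)^{-1}g\le g^s\le(1+\varepsilon)g$.
\item If $|s_j|=|s_j'|$ for all $j$, then $g^s$ and $g^{s'}$ have the same heat invariants, and
\begin{equation}\label{eq:main}
|\lambda_k(g^s)-\lambda_k(g^{s'})|\le\varepsilon e^{-\omega(k^{1/n})}\qquad\text{for all }k\ge0 .
\end{equation}
In particular this holds for any two of the uncountably many metrics with $s\in\{\pm1\}^{\mathbb N}$.
\item For every $m$ there is $s\ne0$ such that, in addition, $\lambda_k(g^s)=\lambda_k(g^{-s})$ for all $k<m$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\omega$ be a divergent weight. Let $(M,g)$ and $(M',g')$ be closed connected $\omega$-isospectral manifolds of dimension $n$. If $n$ is odd, or if the heat invariants agree, then the manifolds are isospectral.
\end{thm}

\begin{cor}\label{cor:iff}
Let $n\geq3$ be odd and let $\omega$ be a weight. Then $\omega$-isospectrality implies isospectrality for closed connected $n$-manifolds if and only if
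\[
\int_1^\infty\frac{\omega(\tau)}{\tau^2}\,d\tau=\infty .
\]
The same holds in every dimension $n\geq2$ for pairs with equal heat invariants.
\end{cor}

\section{The rigorous construction of the transplantation}\label{sec:rigorous}

Fix a convergent weight $\omega$. By (A2) of the appendix there is a convergent weight $W$ with $W/\omega\to\infty$. Define $L_j$ by $W(L_j)=j$. A function on an interval is of \emph{class $C^L$} if, for some $C_0$,
\begin{equation}\label{eq:class}
\sup|f^{(j)}|\le C_0^{\,j+1}L_j^{\,j}\qquad(j\ge0),
\end{equation}
where $L_0^0=1$. For $\tau\geq1$ we have $W(1)\sqrt\tau\le W(\tau)\le W(1)\tau$. So, after decreasing $c$, a bound $e^{-cW(\tau)}$ absorbs any power of $\tau$ and dominates $e^{-c'\tau}$. We use this freely.

\begin{defn}\label{def:cell}
A \emph{cell} consists of an interval $J=[-a,a]$, positive numbers $\ell,\delta,\theta$ with $3\ell<a-3\delta$, and two real smooth functions $F_0,b$ on $J$ such that:
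\begin{enumerate}
\item $F_0$ is positive and even, and real analytic near $[-3\ell,3\ell]$;
\item $F_0>\theta$ on $[-3\ell,3\ell]$, and $F_0<\theta$ on the \emph{barrier} $B=\{a-3\delta\le|x|\le a\}$;
\item $b$ is odd, nonzero, of class $C^L$, and supported in $(-\ell,\ell)$.
\end{enumerate}
A manifold $(M,g_0)$ \emph{contains} the cell if its interior contains $J\times S^{n-1}$ with the metric \eqref{eq:metric} for $F=F_0$. We then write $g_t$ for the metric obtained by replacing $F_0$ with $F_t=F_0+tb$, and $\Delta_t$ for its Laplacian.
\end{defn}

Note that $F_{-t}(x)=F_t(-x)$. The goal of this section is the following.

\begin{prop}\label{prop:cell}
Given $n$, a cell and $A,\varepsilon>0$, there is $t_0>0$ with the following property. If $(M,g_0)$ contains the cell and $\lambda_k(g_0)\ge k^{2/n}/A$ for all $k$, then
\[
|\lambda_k(g_t)-\lambda_k(g_{-t})|\le\varepsilon e^{-\omega(k^{1/n})}\qquad(k\ge0,\ |t|\le t_0).
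\]
\end{prop}

It will be important that $t_0$ depends on the rest of the manifold only through $A$.

\subsection{Crossing the bump}

For a function $u$ put $\mathbf u=(u,hu')$, where $0<h\le1$. Let $q\ge q_0>0$ be bounded in $C^1$ on a compact interval $I$. If $h^2u''+qu=0$, then $q|u|^2+|hu'|^2$ has derivative $q'|u|^2$. Hence the propagators of $\mathbf u$ are bounded uniformly in $h$. For $h^2u''+qu=e$, Duhamel's formula gives
\begin{equation}\label{eq:energy}
|\mathbf u(x)|\le C\left(|\mathbf u(y)|+h^{-1}\|e\|_{L^2(I)}\right)\qquad(x,y\in I).
\end{equation}
On a fixed subinterval $I'$ we have $\|hu'\|\le C(\|u\|+\|h^2u''\|)$ in $L^2(I')$. Averaging \eqref{eq:energy} over $y\in I'$ therefore gives
\begin{equation}\label{eq:observe}
\sup_I|\mathbf u|\le C\left(\|u\|_{L^2(I')}+h^{-1}\|e\|_{L^2(I)}\right).
\end{equation}

Write $\check q(x)=q(-x)$. Let $\Pi$ be the transfer matrix $\mathbf u(-\ell)\mapsto\mathbf u(\ell)$ of $h^2u''+qu=0$, and let $\check\Pi$ be that of $\check q$. Both are real and have determinant one.

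\begin{lem}\label{lem:transfer}
Suppose that $q\ge q_0>0$ satisfies \eqref{eq:class} on $[-\ell,\ell]$, and that $q=\check q$ near $\pm\ell$. Then for $0<h\le h_0$,
\[
\|\Pi-\check\Pi\|\le Ce^{-cW(1/h)} .
\]
The positive constants $h_0,c,C$ depend only on $q_0,C_0,\ell$ and $W$.
\end{lem}

\begin{proof}
We iterate the Riccati equation and stop at a stage that depends on $h$, as in Neishtadt's averaging argument \cite{Neishtadt}. Put
\begin{equation}\label{eq:riccati}
p_0=\sqrt q,\qquad p_{j+1}=\sqrt{q+ihp_j'},
\end{equation}
with the principal square root. Let $N$ be the largest integer with $hL_{N+1}\le c_2$, where the small constant $c_2\leq1$ is chosen below. Then $N\ge c_2W(1/h)-2$. We claim that $p=p_N$ is well defined and that
\begin{equation}\label{eq:p}
|p|\le C,\qquad \re p\ge\sqrt{q_0/2},\qquad|q+ihp'-p^2|\le e^{-N}.
\end{equation}

Fix $x$, and let $Q$ be the Taylor polynomial of $q$ at $x$ of degree $N+1$. Put $\Lambda=L_{N+1}/(N+1)$. Since $L_j/j$ is nondecreasing and $j^j\leq e^jj!$, we have
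\[
|q^{(j)}(x)|/j!\le C_0(eC_0\Lambda)^j\qquad(1\le j\le N+1).
\]
Hence $|Q-q(x)|\le q_0/4$ on the complex disc of radius $\rho=c_1/\Lambda$ about $x$, where $c_1$ depends only on $q_0$ and $C_0$. Let $D_j$ be the concentric disc of radius $\rho(1-\frac{j}{N+2})$. Define $Q_j$ on $D_j$ by the recursion \eqref{eq:riccati} with $Q$ in place of $q$. Put $Q_{-1}=0$ and $d_j=\sup_{D_j}|Q_j-Q_{j-1}|$, so that $d_0\leq C$. Cauchy's estimate gives
\[
h|Q_j'-Q_{j-1}'|\le\gamma d_j\quad\text{on }D_{j+1},\qquad\gamma=2c_2/c_1 .
\]

Suppose that $d_i\le e^{-i}d_0$ for $i\le j$. Then $h|Q_j'|\le2\gamma d_0\le q_0/4$ on $D_{j+1}$ if $c_2$ is small. The radicands thus lie in the half-plane $\re z\ge q_0/2$, where the square root is Lipschitz. It follows that $Q_{j+1}$ is defined and that $d_{j+1}\le C\gamma d_j\le d_j/e$, again for small $c_2$. By induction,
\[
|Q+ihQ_N'-Q_N^2|=h|Q_N'-Q_{N-1}'|\le\gamma d_N\le e^{-N}\quad\text{at }x.
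\]
The functions $p_j$ and $Q_j$ have the same derivatives at $x$ up to order $N+1-j$. This proves \eqref{eq:p}.

Let $u(x)=\exp(ih^{-1}\int_{-\ell}^xp)$. Then
\[
h^2u''+qu=(q+ihp'-p^2)u.
\]
Put $\eta=h^{-1}e^{-N}$, which tends to zero with $h$. By \eqref{eq:energy}, $\sup|\mathbf u|\le C+C\eta\sup|\mathbf u|$, so $\mathbf u$ is bounded. Duhamel's formula now gives $\mathbf u(\ell)=\Pi\mathbf u(-\ell)+O(\eta)$.

Since $q=\check q$ near the endpoints, induction in \eqref{eq:riccati} shows that $p_j(-x)=\overline{p_j(x)}$ there. Put
\[
v=\mathbf u(-\ell)=\big(1,\,i\overline{p(\ell)}\,\big),\qquad w=u(\ell),\qquad R=\mathrm{diag}(1,-1).
\]
Then $\mathbf u(\ell)=wR\bar v$, and so
\begin{equation}\label{eq:Pi}
\Pi v=wR\bar v+O(\eta).
\end{equation}
The matrix $\Pi$ preserves the form $\im(\bar z_1z_2)$, whose value at both $v$ and $R\bar v$ is $\re p(\ell)$. Hence $|w|^2=1+O(\eta)$. The complex conjugate of \eqref{eq:Pi} gives $\Pi^{-1}Rv=\bar v/\bar w+O(\eta)$. Reflecting solutions shows that $\check\Pi=R\,\Pi^{-1}R$. Therefore
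\[
\check\Pi v=R\bar v/\bar w+O(\eta)=\Pi v+O(\eta).
\]
By \eqref{eq:p}, the real and imaginary parts of $v$ are the columns of a matrix with bounded inverse. Thus $\Pi-\check\Pi=O(\eta)$.
\end{proof}

\subsection{Transplantation}

Let $M$ be as in proposition \ref{prop:cell}. Take $|t|\le t_1$, where $t_1$ is so small that $\min_{[-3\ell,3\ell]}F_t>\theta$ for all such $t$. Until the end of the section, constants and the meaning of ``large'' depend only on $n$, the weights, the cell and $A$. By \eqref{eq:minmax}, $\Delta_t$ has at most $CE^{n/2}$ eigenvalues in $[0,E+1]$ for $E\geq1$.

\begin{lem}\label{lem:transplant}
Let $E$ be large. Let $\varphi_1,\dots,\varphi_d$ be orthonormal eigenfunctions of $\Delta_t$ with eigenvalues $E_1,\dots,E_d\in[E,E+1]$. There is a linear map $T$ from their span into the domain of $\Delta_{-t}$ such that
\begin{enumerate}
\item[(a)] $\|(\Delta_{-t}-E_j)T\varphi_j\|\le Ce^{-cW(\sqrt E)}$ for each $j$;
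\item[(b)] $\|T\varphi\|\ge c\|\varphi\|$ for every $\varphi$ in the span.
\end{enumerate}
\end{lem}

\begin{proof}
On $J\times S^{n-1}$ the $L^2$ norms of $g_{\pm t}$ are uniformly equivalent to the norm of the product measure, in which different modes are orthogonal. Call a spherical harmonic \emph{open} if $\mu\le\theta E$, and \emph{closed} otherwise. This division does not depend on $j$.

Outside the cell we put $T\varphi_j=\varphi_j$. Inside it we define $T\varphi_j$ mode by mode. Let $u$ be a mode of $\varphi_j$. It solves \eqref{eq:mode} with $F=F_t$ and $h=E_j^{-1/2}$. The corresponding equation for $g_{-t}$ has $\check q$ in place of $q$, and $\check q=q$ outside the support of $b$.

\emph{Open modes.} Here $q\ge q_0$ on $[-3\ell,3\ell]$, and $q$ satisfies \eqref{eq:class} there by (A3). The constants are uniform because $0\le\mu/E_j\le\theta$. Let $\tilde u$ solve $h^2\tilde u''+\check q\tilde u=0$ with the same Cauchy data as $u$ at $-\ell$. Fix a cutoff $\chi$ that is supported in $(-2\ell,2\ell)$ and equals one on $[-\ell,\ell]$. Put
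\[
Tu=\chi\tilde u+(1-\chi)u,\qquad\text{so that}\qquad(h^2\partial_x^2+\check q)Tu=[h^2\partial_x^2,\chi](\tilde u-u).
\]
On $[-2\ell,-\ell]$ we have $\tilde u=u$. On $[\ell,2\ell]$ the difference solves \eqref{eq:mode}, with data $(\check\Pi-\Pi)\mathbf u(-\ell)$ at $\ell$. Lemma \ref{lem:transfer}, \eqref{eq:energy} and \eqref{eq:observe} give
\begin{equation}\label{eq:error}
\|(h^2\partial_x^2+\check q)Tu\|_{L^2(J)}\le Ce^{-cW(\sqrt E)}\|u\|_{L^2(J)}.
\end{equation}

\emph{Closed modes.} Here $\mu/E_j>\theta E/(E+1)$. So for large $E$ we have $q\le-4\kappa^2$ on $B$, with a uniform $\kappa>0$. We use Agmon's identity
\[
\int_B\left(|h(\zeta u)'|^2-q|\zeta u|^2\right)=\int_B|h\zeta'|^2|u|^2,\qquad\zeta=e^{\kappa\,\mathrm{dist}(x,\partial B)/h}-1 .
\]
Since $|h\zeta'|^2\le2\kappa^2\zeta^2+2\kappa^2$, it bounds $\zeta u$ and $\zeta hu'$ in $L^2(B)$ by $C\|u\|_{L^2(B)}$. On $Z=\{a-2\delta\le|x|\le a-\delta\}$ we obtain, uniformly in $\mu$,
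\begin{equation}\label{eq:agmon}
\|\mathbf u\|_{L^2(Z)}\le Ce^{-\kappa\delta/h}\|u\|_{L^2(J)}.
\end{equation}
Fix an even cutoff $\psi$ that equals one for $|x|\le a-2\delta$ and zero for $|x|\ge a-\delta$. Put
\[
Tu=\psi\check u+(1-\psi)u,\qquad\text{so that}\qquad(h^2\partial_x^2+\check q)Tu=[h^2\partial_x^2,\psi](\check u-u).
\]
The commutator is supported in $Z$, so \eqref{eq:error} follows from \eqref{eq:agmon}.

There are finitely many open modes, and a single formula treats all the closed ones. Thus $T\varphi_j$ is smooth. It agrees with $\varphi_j$ outside the cell and near its ends, so it satisfies the boundary condition. Summing the squares of \eqref{eq:error} proves (a).

To prove (b), let $\varphi=\sum c_j\varphi_j$ and now put $h=E^{-1/2}$. We have $\|(\Delta_t-E)\varphi\|\le\|\varphi\|$. So the modes of $\varphi$ satisfy $h^2u''+qu=e$, with $q$ taken at $\lambda=E$ and with $\sum\|e\|^2\le Ch^4\|\varphi\|^2$. The open modes of $\varphi$ and $T\varphi$ coincide outside $[-2\ell,2\ell]$. Applying \eqref{eq:observe} with $I=[-3\ell,3\ell]$ and $I'=[2\ell,3\ell]$, we find that the open part of $\varphi$ has norm at most
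\[
C\|T\varphi\|+Ch\|\varphi\|.
\]
Away from $Z$, the closed part of $T\varphi$ is the closed part of $\varphi$ or its mirror image. On $Z$, by \eqref{eq:agmon}, the closed part of $\varphi$ has norm at most $C\sqrt d\,e^{-c\sqrt E}\|\varphi\|$. Altogether $\|\varphi\|\le C\|T\varphi\|+o(1)\|\varphi\|$ as $E\to\infty$, which gives (b).
\end{proof}

\subsection{Matching the eigenvalues}

We have no information on the gaps or the multiplicities of the two spectra. It remains to show that eigenvalues with the same index are close.

\begin{proof}[Proof of proposition \ref{prop:cell}]
Let $N_t(K)$ be the number of eigenvalues of $\Delta_t$ in $K$. We claim that for large $E$ and every closed interval $K\subset[E,E+1]$,
\begin{equation}\label{eq:count}
N_{-t}\big(K+[-r,r]\big)\ge N_t(K),\qquad r=r(E)=e^{-c'W(\sqrt E)},
\end{equation}
with a suitable $c'>0$. Apply lemma \ref{lem:transplant} to an eigenbasis of the spectral subspace of $K$. Let $P$ be the spectral projection of $\Delta_{-t}$ for the complement of $K+[-r,r]$. By (a), $\|PT\varphi_j\|\le Cr^{-1}e^{-cW(\sqrt E)}$. Taking $c'=c/2$ and using (b), we get
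\[
\|PT\varphi\|\le C\sqrt d\,e^{-c'W(\sqrt E)}\|\varphi\|\le\tfrac12\|T\varphi\| .
\]
So $(1-P)T$ is injective, and \eqref{eq:count} follows. It also holds with $t$ and $-t$ interchanged.

Fix a large $E_*$. For each $i\geq0$, the bound on the number of eigenvalues lets us choose
\[
y_i\in[E_*+\tfrac i2,\,E_*+\tfrac i2+\tfrac14]
\]
at distance at least $cy_i^{-n/2}$ from both spectra. The intervals $[y_i,y_{i+1}]$ have length less than one. Their endpoints are farther than $r(y_i)$ from both spectra. By \eqref{eq:count}, each of these intervals contains equally many eigenvalues of $\Delta_t$ and of $\Delta_{-t}$.

By \eqref{eq:minmax},
\begin{equation}\label{eq:low}
|\lambda_k(g_t)-\lambda_k(g_{-t})|\le C|t|\min\big(\lambda_k(g_t),\lambda_k(g_{-t})\big).
\end{equation}
So if $t_0$ is small in terms of $E_*$, the two operators also have equally many eigenvalues below $y_0$. Hence they have equally many below every $y_i$.

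Suppose that $\lambda_k(g_t)\in[y_i,y_{i+1}]$. Then $\lambda_k(g_{-t})$ lies in the same interval. Applying \eqref{eq:count} to $K=[y_i,\lambda_k(g_t)]$ gives $\lambda_k(g_{-t})\le\lambda_k(g_t)+r(y_i)$. By symmetry the two eigenvalues differ by at most $r(y_i)$. Since $k^{1/n}\le C\sqrt{y_i}$, we have $\omega(k^{1/n})\le C\omega(\sqrt{y_i})$. As $W/\omega\to\infty$, it follows that
\[
r(y_i)\le\varepsilon e^{-\omega(k^{1/n})}
\]
if $E_*$ was chosen large enough in terms of $\varepsilon$.

The remaining indices satisfy $\lambda_k(g_t)<y_0$, and so $k\le CE_*^{n/2}$. For them the required bound follows from \eqref{eq:low} after decreasing $t_0$.
\end{proof}

\section{Application of the method}\label{sec:application}

\subsection{An arbitrary manifold}

\begin{proof}[Proof of theorem \ref{thm:main}]
We may assume $\varepsilon\le1$. By \eqref{eq:minmax} and Weyl's law there is $A$ such that $\lambda_k\ge k^{2/n}/A$ for every metric between $g/2$ and $2g$.

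We first make three changes to $g$, each arbitrarily small in $C^0$.
\begin{itemize}
\item Using normal coordinates, make $g$ Euclidean on a small ball in $U\setminus\partial M$ that has less than a third of the total volume.
\item Multiply the metric on this ball by a radial factor $w(r)^2$, with $w=1$ near the centre and the boundary, and with $w=r_0/r$ on a short interval around some $r_0$. This creates a cylinder, on which the metric is \eqref{eq:metric} with $F=r_0^2$.
\item Farther from the centre, add to $w$ a narrow radial wrinkle with a large negative second derivative at a critical point. Choose it so that the maximum of the scalar curvature on the wrinkle exceeds its values everywhere else by more than one.
\end{itemize}

Choose disjoint closed intervals $J_1,J_2,\dots$ in a compact part of the interior of the cylinder. Let $\beta_j$ be a cutoff supported in the interior of $J_j$, even about its midpoint, and equal to one near the midpoint. For $\alpha_j>0$, the function $r_0^2+\alpha_j\beta_j$ is the profile $F_0$ of a cell on $J_j$, with $\theta=r_0^2+\alpha_j/2$ and small $\ell,\delta$. A suitable bump $b_j$ exists by (A3). Let $t_j$ be given by proposition \ref{prop:cell} for this cell, the constant $A$ and the tolerance $2^{-j}\varepsilon$. Define $g^s$ by replacing $F$ on the cylinder with
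\[
F^s=r_0^2+\sum_{j\ge1}(\alpha_j\beta_j+s_jt_jb_j).
\]
By choosing $\alpha_j$ small and then decreasing $t_j$, we make the $j$-th term smaller than $2^{-j}\varepsilon'$ in $C^{j+1}$. Then $g^s$ is smooth. For small $\varepsilon'$, property (1) holds and the scalar curvature changes by less than one.

Changing the sign of $s_j$ alone changes $\lambda_k$ by at most $2^{-j}\varepsilon e^{-\omega(k^{1/n})}$, whatever the other coordinates are. Summing proves \eqref{eq:main} for finitely many sign changes. For infinitely many we pass to the limit using \eqref{eq:minmax}. Corresponding cells of $g^s$ and $g^{s'}$ are isometric, and the metrics agree to infinite order elsewhere. So the heat invariants are equal, and (2) is proved.

For (3), restrict $s$ to the unit sphere $S^m$ in the first $m+1$ coordinates. Apply the Borsuk--Ulam theorem to the continuous map $s\mapsto(\lambda_0(g^s),\dots,\lambda_{m-1}(g^s))$.

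Finally, let $\Phi$ be an isometry from $g^s$ to $g^{s'}$. The set where the scalar curvature is maximal is a union of concentric spheres in the wrinkle. It does not depend on $s$, and $\Phi$ preserves it. The components of its complement are an inner ball containing the cylinder, possibly some spherical shells, and an outer piece of larger volume. So $\Phi$ preserves the inner ball. It fixes the centre, which is the point farthest from the boundary of that ball. The spheres about the centre therefore have the same areas in both metrics, so the two profiles $f$ agree as functions of the distance from the centre. Hence $F^s=F^{s'}$, and $s=s'$.
\end{proof}

\subsection{The rate is optimal}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
Write $\lambda_k,\lambda_k'$ for the two spectra. Their differences decay faster than any power of $k$. So
\[
\Theta(s)=\sum_k\big(e^{-s\lambda_k}-e^{-s\lambda_k'}\big)
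\]
is smooth on $[0,1]$, and
\[
\Theta^{(j)}(0)=(-1)^jm_j,\qquad m_j=\sum_k\big(\lambda_k^j-(\lambda_k')^j\big).
\]
If $n$ is odd, the heat expansions contain no integer powers of $s$. If the heat invariants agree, the expansions cancel. In either case $m_j=0$ for all $j$.

Now consider the difference of the wave traces,
\[
D(s)=\sum_{k\ge1}\Big(\cos s\sqrt{\lambda_k}-\cos s\sqrt{\lambda_k'}\Big).
\]
It is smooth and even, and $D^{(2j)}(0)=(-1)^jm_j=0$. Thus $D$ vanishes to infinite order at zero. Put $\tau_k=k^{1/n}$. For $|s|\le S$, the mean value theorem and Weyl's law give
\[
|D^{(j)}(s)|\le C(j+S)\sum_{k\geq1}(C\tau_k)^je^{-\omega(\tau_k)} .
\]
In this proof define $L_j$ by $\omega(L_j)=j$. If $\tau=y^2L_j$ with $y\ge1$, then $\omega(\tau)\ge jy$. Since $y^2e^{-y/2}\le3$, we get
\[
\tau^je^{-\omega(\tau)/2}\le(3L_j)^j\qquad\text{for all }\tau>0.
\]
Also $\sum_ke^{-\omega(\tau_k)/2}<\infty$. So $D$ is of class $C^L$ on $[-S,S]$.

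As $\omega$ is divergent, (A1) and (A4) give $D\equiv0$. Taking Fourier transforms shows that the two spectra coincide, with multiplicities.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:iff}]
One direction is theorem \ref{thm:sharp}. For the other, let $\omega$ be convergent. We give a pair as in proposition \ref{prop:cell} which is not isospectral.

Take a rotationally symmetric metric on $S^n$ with $f\le1$ that contains a long cylinder $f=1$. The nonradial eigenvalues are at least $n-1\geq1$, while $\lambda_1<\frac12$ if the cylinder is long enough. So $\lambda_1$ is a radial eigenvalue, and it is simple. On the cylinder its eigenfunction $u$ is a nonzero sinusoid. Choose there an interval $J$ on which $uu'\ne0$, and take its midpoint as $x=0$.

Raise a plateau on $J$ as above. If the plateau is low enough, $\lambda_1$ remains simple and radial, and $uu'\ne0$ still holds on $J$. Choose $b$ with $xb(x)\ge0$. The radial Rayleigh quotient is $\int u'^2dx\big/\int F^{n-1}u^2dx$. Therefore
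\[
\frac d{dt}\Big|_{t=0}\lambda_1(g_t)=-(n-1)\lambda_1\,\frac{\int F_0^{n-2}\,b\,u^2\,dx}{\int F_0^{n-1}u^2\,dx}.
\]
This is nonzero because $u^2$ is strictly monotone on $J$. So $\lambda_1(g_t)\ne\lambda_1(g_{-t})$ for small $t\ne0$. The two metrics are $\omega$-isospectral and have equal heat invariants.
\end{proof}

\section{Drums and convex surfaces}\label{sec:gallery}

\subsection{Inhomogeneous drums}

Let $\Omega$ be any smooth bounded planar domain. A drum of shape $\Omega$ with density $\varrho$ has the spectrum of the metric $\varrho\,|dz|^2$. When $n=2$, the metric \eqref{eq:metric} is $F(dx^2+g_S)$, and in the proof of theorem \ref{thm:main} we may take $x=\log|z-z_0|$. All the changes made there to the Euclidean metric are then conformal.

So $\Omega$ carries a continuum of pairwise non-congruent smooth densities whose spectra satisfy \eqref{eq:main}. They are uniformly close to one, and equal to one outside a small disc. The cells do not involve the boundary condition. If $A$ is chosen for the Neumann problem, the same densities serve for both the Dirichlet and the Neumann problem.

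\subsection{Convex surfaces}

On the sphere, a pair can be found which is close to the round metric in $C^\infty$.

\begin{prop}
Let $n\geq2$, let $\omega$ be a convergent weight, and let $\varepsilon>0$. Every $C^\infty$ neighbourhood of the unit sphere in $\mathbb R^{n+1}$ contains two non-isometric strictly convex hypersurfaces whose spectra satisfy \eqref{eq:main}.
\end{prop}

\begin{proof}
The round sphere without its poles has the form \eqref{eq:metric} with $x\in\mathbb R$. Its profile $F_0$ is even, analytic and strictly decreasing for $x>0$. It therefore contains a cell on $[-1,1]$. Fix a small nonzero $\beta\in C_c^\infty((1,2))$, and consider the profiles $F_0+\beta\pm tb$. Proposition \ref{prop:cell} gives the spectral estimate for small $t>0$.

The metrics are round near the poles and close to round elsewhere. They are induced on the hypersurfaces of revolution with meridians $(f,\int\sqrt{1-f'^2}\,dr)$. These are close to the unit sphere, and hence strictly convex.

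Neither metric has constant curvature. The orbit of a pole under the connected isometry group has an $SO(n)$-invariant tangent space, so it is a point or the whole sphere. The latter would force constant curvature. Hence that group is $SO(n)$, and an isometry between the two metrics takes poles to poles. It acts by $x\mapsto\pm x+\mathrm{const}$. The constant vanishes because both profiles equal $F_0$ for large $|x|$. The plus sign would give $b=0$, and the minus sign would make $\beta$ even. Both are false.
\end{proof}

\section{Summary and open questions}

A reflection of one small neck is enough to transplant all high eigenfunctions of an arbitrary manifold with an almost exponentially small error. As a result, no accuracy $e^{-\omega(k^{1/n})}$ with $\omega$ convergent suffices to determine all smooth metrics on any compact manifold of dimension at least two, even if finitely many eigenvalues are known exactly.

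These results fall short of exact isospectrality, and they do not settle Kac's problem for homogeneous drums with smooth boundary. Theorem \ref{thm:sharp} shows what remains. Our metrics have equal heat invariants, so on a closed manifold, improving \eqref{eq:main} to any divergent weight would already make them isospectral. We do not know whether every closed manifold carries an exactly isospectral pair of non-isometric smooth metrics.

Three further questions suggest themselves. Can the hypothesis on heat invariants be dropped from theorem \ref{thm:sharp} in even dimensions? Is there a version of theorem \ref{thm:main} for homogeneous planar drums, where only the boundary may vary? Can the Cantor set $\{\pm1\}^{\mathbb N}$ be replaced by a continuous deformation?

\appendix
\section{A short review of weights and Denjoy--Carleman classes}

\textbf{(A1)} A weight satisfies $\sqrt C\,\omega(\tau)\le\omega(C\tau)\le C\omega(\tau)$ for $C\ge1$. It is therefore an increasing homeomorphism of $[0,\infty)$. If $\omega(L_j)=j$, then $L_j/j$ is nondecreasing, and
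\[
\sum_{j\ge1}\frac1{L_j}=\int_0^\infty\frac{\lfloor\omega(\tau)\rfloor}{\tau^2}\,d\tau .
\]
So this series converges exactly when $\omega$ is convergent.

\medskip\noindent
\textbf{(A2)} For a convergent weight $\omega$ there is a convergent weight $W$ with $W/\omega\to\infty$. Indeed, by dominated convergence there are $0<\sigma_i\le2^{-i}$ with
\[
\int_1^\infty\min(\omega(\tau),\sigma_i\tau)\,\tau^{-2}d\tau\le2^{-i}.
\]
Put $W(\tau)=\sum_i\min(\omega(\tau),\sigma_i\tau)$. Minima and convergent sums of weights are weights. Since $\omega(\tau)/\tau\to0$, each term equals $\omega(\tau)$ for large $\tau$.

\medskip\noindent
\textbf{(A3)} On a compact interval the class $C^L$ contains the real analytic functions, because $L_j\ge jL_1$. By Leibniz' rule it is closed under products, with a constant that depends only on those of the factors.

If $\sum1/L_j<\infty$, the class contains nonzero functions of compact support. To see this we use \cite[Theorem 1.3.5]{Hormander}: for a positive nonincreasing summable sequence $(a_j)_{j\geq0}$ there is $f\in C_c^\infty(\mathbb R)$ with $f\ge0$, $\int f=1$ and $|f^{(j)}|\le2^j/(a_0\cdots a_j)$. Take $a_0=1/L_1$ and $a_j=1/L_j$ for $j\ge1$. After an affine change of variable $f$ is supported in $(0,\ell)$. Then $b(x)=f(x)-f(-x)$ is as in definition \ref{def:cell}, and $xb(x)\ge0$.

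\medskip\noindent
\textbf{(A4)} If $\sum1/L_j=\infty$, a function of class $C^L$ on an interval which vanishes to infinite order at one point is identically zero. This is the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}.

\end{document}
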